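\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\trans}{\mathtt{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

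\title[A short proof of the relative trace formula]{A short proof of the relative trace formula for obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet Laplacians of several obstacles in $\R^d$, $d\geq 2$. Hanisch, Strohmaier and Waters proved that, for two obstacles say, $g(\Delta)-g(\Delta_1)-g(\Delta_2)+g(\Delta_0)$ is trace-class for functions such as $g(x)=x^{1/2}$, that its kernel is smooth up to the boundary, and that its trace is a contour integral of a boundary determinant. We give a short proof. A coercivity inequality, read off from the Fourier transform, lets us write the relative resolvent as an absolutely convergent series of rank one operators, and this series gives the trace-class property and the regularity of the kernel together. The proof needs no Dirichlet-to-Neumann estimates and no low energy expansion of the inverse single layer operator. We also correct the original statement in two places and show by counterexamples that both corrections are necessary.
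\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and a bounded open set $\calO\subset\R^d$ with smooth boundary whose exterior $M=\R^d\setminus\overline\calO$ is connected. Its components $\calO_1,\dots,\calO_N$, $N\geq2$, are the obstacles. We put
\[
 X=\R^d\setminus\partial\calO,\qquad \delta=\min_{j\neq k}\dist(\calO_j,\calO_k).
\]
The form $\int|\nabla u|^2$ on $\{u\in H^1(\R^d)\mid u|_{\partial\calO}=0\}$ defines a non-negative self-adjoint operator $\Delta$ in $L^2(\R^d)$. Imposing the boundary condition on $\partial\calO_j$ alone gives $\Delta_j$, and imposing none gives $\Delta_0$. For a polynomially bounded function $f$ the operator
\[
 D_f=f(\Delta^{\frac12})-\sum_{j=1}^N f(\Delta_j^{\frac12})+(N-1)f(\Delta_0^{\frac12})
\]
has $C_0^\infty(X)$ in its domain. It does not change when a constant is added to $f$. If it is bounded we identify it with its closure.

For rapidly decaying $f$ the trace of $D_f$ is described by classical scattering theory. Let $\mathbf S_\lambda$ and $\mathbf S_{j,\lambda}$ be the scattering matrices of $\calO$ and $\calO_j$, and let
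\[
 \xi_\rel(\lambda)=\frac1{2\pi\rmi}\log\frac{\det\mathbf S_\lambda}{\det\mathbf S_{1,\lambda}\cdots\det\mathbf S_{N,\lambda}},\qquad \xi_\rel(0+)=0 .
\]
This function is smooth on $(0,\infty)$ and integrable against $(1+\lambda)^{-p}$ for large $p$, and the Birman--Krein formula \cite{BK,JK,SW1} gives
\begin{equation}\label{BK}
 \Tr(D_f)=-\int_0^\infty f'(\lambda)\,\xi_\rel(\lambda)\,d\lambda\qquad\text{for even Schwartz functions } f.
\end{equation}
We use these facts only for part (3) of Theorem \ref{xi} below.

Hanisch, Strohmaier and Waters \cite{HSW} discovered that $D_f$ remains trace-class for many growing functions, among them the function $f(\lambda)=\lambda$ that defines the Casimir energy. Fang and Strohmaier applied this to Casimir forces \cite{FS1} and related it to wave-trace invariants \cite{FS2}. Analogues on Lipschitz domains are due to Strohmaier and Waters \cite{SW2} for Maxwell's equations, and to Hofmann and Strohmaier \cite{HS} for Neumann and transmission conditions. The proofs in \cite{HSW,SW2,HS} all pass through an analysis of the inverse layer operators at zero frequency. The purpose of this paper is to prove the theorems of \cite{HSW} by elementary means.

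\subsection{Setting}

For $0<\epsilon\leq\pi$ let $\mathfrak S_\epsilon=\{z\neq0\mid|\arg z|<\epsilon\}$ and let $\Gamma_\epsilon$ be its positively oriented boundary. For $\epsilon=\pi$ the two sides of the cut are kept distinct. The substitution $z=\lambda^2$, $\Im\lambda>0$, turns $\Gamma_\epsilon$ into a contour $\tG_\epsilon$, which comes in along $\arg\lambda=\epsilon/2$ and leaves along $\arg\lambda=\pi-\epsilon/2$.

\begin{definition}
The class $\tP_\epsilon$ consists of the functions $f(\lambda)=g(\lambda^2)$ such that $g$ is holomorphic in $\mathfrak S_\epsilon$, continuous up to $\Gamma_\epsilon$ and polynomially bounded on $[0,\infty)$, and such that for some $a>0$ and every $\eta>0$
\begin{equation}\label{growth}
 |f(\lambda)|\leq C_\eta|\lambda|^a e^{\eta|\lambda|},\qquad\lambda^2\in\mathfrak S_\epsilon .
\end{equation}
\end{definition}

By a \emph{sector} of the $\lambda$-plane we mean a set $\{\lambda\neq0\mid\Im\lambda\geq c|\lambda|\}$ with $0<c<1$. Throughout, $\kappa=|\lambda|$, and we use the weights
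\[
 \ell(t)=\begin{cases}1,&d\geq3,\\ 1+\log^+(1/t),&d=2,\end{cases}
 \qquad\qquad
 \beta(t)=\begin{cases}1+t^{-1/2},&d\geq3,\\ 1+t^{-1},&d=2.\end{cases}
\]

\subsection{Main results}

The following three statements make up the relative trace formula \cite[Theorems 1.5--1.7]{HSW}.

\begin{theorem}\label{tc}
For $f\in\tP_\epsilon$ the operator $D_f$ is trace-class on $L^2(\R^d)$. Its kernel $K_f$ is smooth up to the boundary on each of $\calO\times\calO$, $\calO\times M$, $M\times\calO$ and $M\times M$, and $\Tr(D_f)=\int_{\R^d}K_f(x,x)\,dx$.
\end{theorem}

\begin{theorem}\label{xi}
Let $0<\delta'<\delta$. Exactly one holomorphic function $\Xi$ on the upper half plane has the following properties.
\begin{enumerate}
\item $\Xi'$ continues meromorphically to the logarithmic cover of $\C\setminus\{0\}$, and to $\C$ if $d$ is odd.
\item In every sector $|\Xi(\lambda)|+|\Xi'(\lambda)|\leq Ce^{-\delta'\Im\lambda}$, except that for $d=2$ and $\kappa<1$ the bounds are $|\Xi(\lambda)|\leq C\ell(\kappa)^2$ and $|\Xi'(\lambda)|\leq C\ell(\kappa)/\kappa$.
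\item $\Xi$ extends continuously to $\R\setminus\{0\}$, and for $\lambda>0$
\[
 \frac1\pi\Im\Xi(\lambda)=-\frac{\rmi}{2\pi}\bigl(\Xi(\lambda)-\Xi(-\lambda)\bigr)=-\xi_\rel(\lambda).
\]
\item For all $0<\epsilon\leq\pi$ and $f\in\tP_\epsilon$,
\[
 \Tr(D_f)=\frac{\rmi}{2\pi}\int_{\tG_\epsilon}\Xi(\lambda)f'(\lambda)\,d\lambda .
\]
\end{enumerate}
\end{theorem}

If $f$ is merely continuous on $\tG_\epsilon$, the integral in (4) is the improper Stieltjes integral $\int\Xi\,df$. Next, let $Q_\lambda$ be the single layer operator of $\partial\calO$, and let $\tQ_\lambda$ be the direct sum of the single layer operators of the $\partial\calO_j$.

\begin{theorem}\label{det}
For $\Im\lambda>0$ the operator $Q_\lambda\tQ_\lambda^{-1}-1$ is trace-class on every $H^s(\partial\calO)$, and $\Xi(\lambda)=\log\det(Q_\lambda\tQ_\lambda^{-1})$.
\end{theorem}

The companion result \cite[Theorem 1.4]{HSW} is not needed for these theorems, but it follows from the same argument.

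\begin{theorem}\label{local}
Let $f\in\tP_\epsilon$, with $a$ as in \eqref{growth}. Let $\Omega\subset M$ be open with $\dist(\Omega,\calO)>0$, and let $p_\Omega$ be the projection onto $L^2(\Omega)$. Then $p_\Omega\bigl(f(\Delta^{\frac12})-f(\Delta_0^{\frac12})\bigr)p_\Omega$ extends to a trace-class operator with kernel $k_f\in C^\infty(\overline\Omega\times\overline\Omega)$ and trace $\int_\Omega k_f(x,x)\,dx$. Moreover $|k_f(x,x)|\leq C\dist(x,\partial\calO)^{2-2d-a}$.
\end{theorem}

These statements differ from those printed in \cite{HSW} in two places. In both the printed version is false, as we prove in Appendix \ref{app}.
\begin{itemize}
\item In \cite{HSW} subexponential growth is required in the variable $z=\lambda^2$, which puts $e^{\eta|\lambda|^2}$ in place of $e^{\eta|\lambda|}$ in \eqref{growth}. This admits $f(\lambda)=\lambda^2\cos(t\lambda)$, for which $D_f$ can be unbounded. Our proofs of Theorems \ref{tc} and \ref{xi} apply unchanged if \eqref{growth} is relaxed by a factor $e^{b|\Im\lambda|}$ with $b<\delta$, and the example shows that no $b>\delta$ can be allowed.
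\item In \cite{HSW} part (2) has no exception for $d=2$. In the plane, however, $\Xi(\rmi\kappa)\to-\infty$ as $\kappa\to0$.
\end{itemize}
Neither point affects the formula for the Casimir energy.

Our method shares its algebra with \cite{HSW}. The identities \eqref{krein}, \eqref{factor} and \eqref{trR}, and the regularisation leading to \eqref{Df}, all appear there, and we repeat their short proofs. What changes is the analysis. In \cite{HSW} the inverse of $Q_\lambda$ is controlled by Dirichlet-to-Neumann estimates for large $\lambda$ and by Hahn-meromorphic Fredholm theory for small $\lambda$. Both are replaced here by Lemma \ref{coercive}, whose first half is a Fourier form of the coercivity estimate of Bamberger and Ha Duong \cite{BH}. The separate arguments in \cite{HSW} for the trace norm, for the bounds on $\Xi'$ and for boundary regularity are replaced by the single estimate \eqref{main}. Finally, part (3) and uniqueness follow by inserting a Cauchy kernel into part (4), in the spirit of Krein's inversion formula for perturbation determinants \cite[Ch.~8]{Y}. This avoids almost analytic extensions and any limit of $\Xi$ at zero.

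\section{Single layer potentials}\label{layers}

Pairings $\langle\cdot,\cdot\rangle$ are bilinear, $A^\trans$ is the corresponding transpose, and $u\otimes v$ is the rank one operator with kernel $u(x)v(y)$. The norm of $H^s(\partial\calO)$ is written $\|\cdot\|_s$. Estimates are uniform for $\lambda$ in an arbitrary fixed sector. Constants may depend on the sector, on the obstacles and on the orders of the norms involved.

The restriction map $\gamma:H^1(\R^d)\to H^{1/2}(\partial\calO)$ is bounded and onto, so $\gamma^\trans:H^{-1/2}(\partial\calO)\to H^{-1}(\R^d)$ is bounded above and below. The Fourier transform of $\gamma^\trans\varphi$ is $\hat\varphi(\xi)=(2\pi)^{-d/2}\langle\varphi,e^{-\rmi x\cdot\xi}\rangle$. Thus
\begin{equation}\label{fourier}
 \int_{\R^d}\frac{|\hat\varphi(\xi)|^2}{1+|\xi|^2}\,d\xi\asymp\|\varphi\|_{-1/2}^2,\qquad
 \sup_{|\xi|\leq1}|\hat\varphi(\xi)|\leq C\|\varphi\|_{-1/2}.
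\end{equation}
For $\Im\lambda>0$ let $G_\lambda=(\Delta_0-\lambda^2)^{-1}:H^{-1}(\R^d)\to H^1(\R^d)$. The single layer potential and the single layer operator are
\[
 \calS_\lambda=G_\lambda\gamma^\trans,\qquad Q_\lambda=\gamma G_\lambda\gamma^\trans:H^{-1/2}(\partial\calO)\to H^{1/2}(\partial\calO).
\]
They are holomorphic in $\lambda$, and $Q_\lambda^\trans=Q_\lambda$. Since $G_\lambda'=2\lambda G_\lambda^2$, we have
\begin{equation}\label{Qprime}
 Q_\lambda'=2\lambda\,\calS_\lambda^\trans\calS_\lambda .
\end{equation}

\begin{lemma}\label{coercive}
The operator $Q_\lambda$ is invertible, and
\[
 \|Q_\lambda^{-1}h\|_{-1/2}\leq C(1+\kappa^2)\|h\|_{1/2},\qquad
 \|\calS_\lambda\varphi\|_{L^2(\R^d)}\leq C\beta(\kappa)\|\varphi\|_{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $\langle Q_\lambda\varphi,\bar\varphi\rangle=\int|\hat\varphi|^2(|\xi|^2-\lambda^2)^{-1}d\xi$ and
\[
 \Im\frac{\lambda}{|\xi|^2-\lambda^2}=\Im\lambda\;\frac{|\xi|^2+\kappa^2}{\bigl||\xi|^2-\lambda^2\bigr|^2}\geq\frac{\Im\lambda}{(1+\kappa^2)(1+|\xi|^2)} .
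\]
By \eqref{fourier} it follows that $|\langle Q_\lambda\varphi,\bar\varphi\rangle|\geq c(1+\kappa^2)^{-1}\|\varphi\|_{-1/2}^2$. The Lax--Milgram lemma gives invertibility and the first bound. In a sector $\bigl||\xi|^2-\lambda^2\bigr|\geq c(|\xi|^2+\kappa^2)$. Using the first part of \eqref{fourier} for $|\xi|\geq1$ and the second for $|\xi|\leq1$, we get
\[
 \|\calS_\lambda\varphi\|_{L^2}^2\leq C\int\frac{|\hat\varphi|^2\,d\xi}{(|\xi|^2+\kappa^2)^2}
 \leq C\Bigl(1+\int_0^1\frac{r^{d-1}\,dr}{(r^2+\kappa^2)^2}\Bigr)\|\varphi\|_{-1/2}^2
 \leq C\beta(\kappa)^2\|\varphi\|_{-1/2}^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{poisson}
Let $\calB_\lambda=\calS_\lambda Q_\lambda^{-1}$. For every even $k\geq2$,
\[
 \|\calB_\lambda h\|_{H^k(X)}\leq C(1+\kappa)^{k+2}\beta(\kappa)\|h\|_k .
\]
\end{corollary}

\begin{proof}
The function $u=\calB_\lambda h\in H^1(\R^d)$ satisfies $\gamma u=h$ and $(\Delta+1)u=(\lambda^2+1)u$ in $X$. Elliptic regularity for the Dirichlet problem of the fixed operator $\Delta+1$ \cite[Ch.~4]{McL} gives
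\[
 \|u\|_{H^{m+2}(X)}\leq C\bigl((1+\kappa^2)\|u\|_{H^m(X)}+\|h\|_{m+3/2}\bigr).
\]
Apply this for $m=0,2,\dots,k-2$, starting from the bound on $\|u\|_{L^2}$ provided by Lemma \ref{coercive}.
\end{proof}

For $v\in L^2(\R^d)$ the function $w=G_\lambda v-\calS_\lambda Q_\lambda^{-1}\gamma G_\lambda v$ lies in $\ker\gamma$, the form domain of $\Delta$. Moreover $(\Delta_0-\lambda^2)w-v$ lies in the range of $\gamma^\trans$ and so annihilates $\ker\gamma$. This says that $w=(\Delta-\lambda^2)^{-1}v$, that is,
\begin{equation}\label{krein}
 (\Delta-\lambda^2)^{-1}-G_\lambda=-\calS_\lambda Q_\lambda^{-1}\calS_\lambda^\trans .
\end{equation}

We need one pointwise bound. The operator $G_\lambda$ is convolution with
\begin{equation}\label{hankel}
 G_\lambda(x)=c_d|x|^{2-d}F(\lambda|x|),\qquad F(w)=w^\nu H^{(1)}_\nu(w),\quad\nu=\tfrac{d-2}2 .
\end{equation}
The standard expansions of the Hankel function at $0$ and $\infty$ \cite[Ch.~10]{NIST} show that $(w\partial_w)^mF(w)=O(\ell(|w|)e^{-\tau\Im w})$ in a sector, for all $m\geq0$ and $0<\tau<1$. By the chain rule, for every multi-index $\alpha$ and every $r_0>0$,
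\begin{equation}\label{Gbound}
 |\partial_x^\alpha G_\lambda(x)|\leq C\,\ell(\kappa|x|)\,|x|^{2-d}e^{-\tau|x|\Im\lambda},\qquad|x|\geq r_0 .
\end{equation}

\section{The off-diagonal part of $Q_\lambda$ and the determinant}

Everything in Section \ref{layers} applies to each obstacle separately. In particular $\tQ_\lambda^{-1}$ and $\tB_\lambda=\calS_\lambda\tQ_\lambda^{-1}$ obey the bounds of Lemma \ref{coercive} and Corollary \ref{poisson}. The kernel of $\calT_\lambda=Q_\lambda-\tQ_\lambda$ equals $G_\lambda(x-y)$ if $x$ and $y$ lie on different obstacles, and vanishes otherwise. It is therefore smooth.

Let $(e_n)$ be a real orthonormal basis of $L^2(\partial\calO)$ with $(1+\Delta_{\partial\calO})e_n=\mu_ne_n$. Then $\|e_n\|_s\asymp\mu_n^{s/2}$, and $\mu_n\asymp n^{2/(d-1)}$ by Weyl's law. Integration by parts gives, for every integer $p\geq0$,
\begin{equation}\label{decay}
 |\langle\psi,e_n\rangle|\leq C\mu_n^{-p}\|\psi\|_{C^{2p}(\partial\calO)} .
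\end{equation}

\begin{lemma}\label{T}
We have $\calT_\lambda=\sum_n\calT_\lambda e_n\otimes e_n$, where for all integers $k\geq0$ and all $0<\delta'<\delta$
\[
 \sum_n\|\calT_\lambda e_n\|_k\,\|e_n\|_k\leq C\ell(\kappa)e^{-\delta'\Im\lambda}.
\]
The family $\calT_\lambda:H^{-1/2}(\partial\calO)\to H^{1/2}(\partial\calO)$ is holomorphic in trace norm.
\end{lemma}

\begin{proof}
Apply \eqref{decay}, with $p$ large, to the kernel and its $x$-derivatives as functions of $y$. This bounds the sum by a $C^m$-norm of the kernel, which is estimated by \eqref{Gbound}. The sum with $k=1$ dominates the trace norm, and the kernel is holomorphic in $\lambda$ with values in $C^m$.
\end{proof}

It follows that the Fredholm determinant \cite{Si} of $Q_\lambda\tQ_\lambda^{-1}=1+\calT_\lambda\tQ_\lambda^{-1}$ on $H^{1/2}(\partial\calO)$ is holomorphic in the upper half plane. By Lemmas \ref{coercive} and \ref{T} it has no zeros there and tends to $1$ at infinity in every sector. We \emph{define}
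\[
 \Xi(\lambda)=\log\det(Q_\lambda\tQ_\lambda^{-1}),
\]
taking the branch that tends to $0$ at infinity in sectors. Since $G_{-\bar\lambda}(x)=\overline{G_\lambda(x)}$, we have
\begin{equation}\label{sym}
 \Xi(-\bar\lambda)=\overline{\Xi(\lambda)} .
\end{equation}

\begin{proposition}\label{deriv}
We have $\Xi'(\lambda)=-\Tr\bigl(Q_\lambda^{-1}\calT_\lambda\tQ_\lambda^{-1}Q_\lambda'\bigr)$. This function continues meromorphically to $Z$, where $Z=\C$ for odd $d$ and $Z$ is the logarithmic cover for even $d$.
\end{proposition}

\begin{proof}
We omit the index $\lambda$. The formula $(\log\det A)'=\Tr(A^{-1}A')$ with $A=Q\tQ^{-1}$ gives, after conjugation by $\tQ$,
\[
 \Xi'=\Tr\bigl(Q^{-1}Q'-\tQ^{-1}\tQ'\bigr)=\Tr\bigl((Q^{-1}-\tQ^{-1})Q'\bigr)+\Tr\bigl(\tQ^{-1}\calT'\bigr).
\]
The last trace is zero because the diagonal blocks of $\tQ^{-1}\calT'$ vanish. Since $Q^{-1}-\tQ^{-1}=-Q^{-1}\calT\tQ^{-1}$, the formula follows.

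The function \eqref{hankel} continues holomorphically to $Z$ with values in $L^1_\loc$, and it remains a fundamental solution. So $G_\lambda$ continues as a family $H^{-1}_{\mathrm{comp}}\to H^{-1}_\loc$ with
\[
 \Delta_0G_\lambda v=v+\lambda^2G_\lambda v,\qquad \Delta_0(G_\lambda-G_\rmi)v=\lambda^2G_\lambda v+G_\rmi v .
\]
By interior regularity $G_\lambda$ is holomorphic as a map into $H^1_\loc$, and $G_\lambda-G_\rmi$ maps into $H^3_\loc$. Hence $Q_\lambda-Q_\rmi$ is a holomorphic family of compact operators on $Z$. By the analytic Fredholm theorem $Q_\lambda^{-1}$ is meromorphic on $Z$, and so is $\tQ_\lambda^{-1}$. As in Lemma \ref{T}, $\calT_\lambda$ is holomorphic on $Z$ in trace norm. The formula for $\Xi'$ now provides the continuation.
\end{proof}

\section{The relative resolvent}

Let $R_{\rel,\lambda}=(\Delta-\lambda^2)^{-1}-\sum_{j=1}^N(\Delta_j-\lambda^2)^{-1}+(N-1)G_\lambda$. Applying \eqref{krein} to $\calO$ and to each $\calO_j$ gives
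\begin{equation}\label{factor}
 R_{\rel,\lambda}=\calS_\lambda\bigl(\tQ_\lambda^{-1}-Q_\lambda^{-1}\bigr)\calS_\lambda^\trans
 =\calS_\lambda Q_\lambda^{-1}\calT_\lambda\tQ_\lambda^{-1}\calS_\lambda^\trans=\calB_\lambda\calT_\lambda\tB_\lambda^\trans .
\end{equation}

\begin{theorem}\label{series}
Put $u_{n,\lambda}=\calB_\lambda\calT_\lambda e_n$ and $v_{n,\lambda}=\tB_\lambda e_n$. Then $R_{\rel,\lambda}=\sum_nu_{n,\lambda}\otimes v_{n,\lambda}$, and for all $k\geq0$ and $0<\delta'<\delta$
\begin{equation}\label{main}
 \sum_n\|u_{n,\lambda}\|_{H^k(X)}\|v_{n,\lambda}\|_{H^k(X)}\leq C\beta(\kappa)^2\ell(\kappa)e^{-\delta'\Im\lambda}.
\end{equation}
In particular the trace norm of $R_{\rel,\lambda}$ obeys this bound. Moreover
\begin{equation}\label{trR}
 \Xi'(\lambda)=-2\lambda\Tr(R_{\rel,\lambda}).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $k\geq2$ is even. Insert the series of Lemma \ref{T} into \eqref{factor} and apply Corollary \ref{poisson} to both factors. The resulting power of $1+\kappa$ is absorbed by using Lemma \ref{T} with a slightly larger $\delta'$. Equation \eqref{trR} follows from \eqref{factor}, cyclicity of the trace, \eqref{Qprime} and Proposition \ref{deriv}.
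\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{tc}]
Write $f(\lambda)=g(\lambda^2)$ and fix $0<\theta<\min(\epsilon,\pi/2)$. The functions $g_m(z)=g(z)e^{-z/m}$ decay exponentially in $\overline{\mathfrak S_\theta}$ and are $O(|z|^{a/2})$ at zero. For a self-adjoint operator $A\geq0$, Cauchy's formula and the spectral theorem therefore give $g_m(A)=\frac{\rmi}{2\pi}\int_{\Gamma_\theta}g_m(z)(A-z)^{-1}dz$. With $f_m(\lambda)=g_m(\lambda^2)$ we obtain
\[
 D_{f_m}=\frac\rmi\pi\int_{\tG_\theta}\lambda f_m(\lambda)R_{\rel,\lambda}\,d\lambda .
\]
On $\tG_\theta$ we have $|f_m|\leq|f|$. By \eqref{growth}, the product of $|\lambda f(\lambda)|$ with the right hand side of \eqref{main} is $O(\kappa^{a-1}\ell(\kappa))$ at zero and exponentially small at infinity, so it is integrable. By dominated convergence $D_{f_m}$ converges in trace norm. By the spectral theorem it converges to $D_f$ on the domain of $D_f$. Hence $D_f$ is trace-class and
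\begin{equation}\label{Df}
 D_f=\frac\rmi\pi\int_{\tG_\theta}\lambda f(\lambda)R_{\rel,\lambda}\,d\lambda,\qquad
 K_f(x,y)=\frac\rmi\pi\int_{\tG_\theta}\lambda f(\lambda)\sum_nu_{n,\lambda}(x)v_{n,\lambda}(y)\,d\lambda .
\end{equation}
Here $u_{n,\lambda}$ and $v_{n,\lambda}$ are holomorphic in $\lambda$ with values in $H^k(X)$, being holomorphic in $L^2$ and locally bounded in $H^k(X)$. By \eqref{main} with $k$ large, and Sobolev embedding on $\calO$ and on $M$, the expression for $K_f$ converges absolutely and uniformly together with all its derivatives. So $K_f$ is smooth up to the boundary. By \eqref{main} with $k=0$ we may apply Fubini's theorem on the diagonal. Since $\Tr(u\otimes v)=\int uv\,dx$, this gives $\int K_f(x,x)\,dx=\Tr(D_f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xi}]
Part (1) is contained in Proposition \ref{deriv}.

\emph{Part (2).} Theorem \ref{series} gives $|\Xi'(\lambda)|\leq C\kappa\beta(\kappa)^2\ell(\kappa)e^{-\delta'\Im\lambda}$ for every $\delta'<\delta$. For $\kappa\geq1$ the factor $\kappa\beta^2\ell$ is $O(\kappa)$ and is absorbed by adjusting $\delta'$. For $\kappa<1$ it is $O(1)$ if $d\geq3$ and $O(\ell(\kappa)/\kappa)$ if $d=2$. The bounds for $\Xi$ follow by integrating along the ray from $\lambda$ to infinity.

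\emph{Part (4).} Taking the trace in \eqref{Df} and using \eqref{trR}, we find
\[
 \Tr(D_f)=-\frac{\rmi}{2\pi}\int_{\tG_\theta}f(\lambda)\Xi'(\lambda)\,d\lambda .
\]
By (2) and \eqref{growth}, Cauchy's theorem allows us to replace $\theta$ by $\epsilon$. The same bounds show that $f\Xi$ tends to $0$ at zero and at infinity, so integration by parts gives (4).

In the rest of the proof we use the variable $z=\lambda^2$. The function $\Phi(\lambda^2)=\Xi(\lambda)$ is holomorphic on $\C\setminus[0,\infty)$, and (4) reads
\begin{equation}\label{zform}
 \Tr(D_f)=-\frac1{2\pi\rmi}\int_{\Gamma_\epsilon}\Phi(z)g'(z)\,dz .
\end{equation}

\emph{Part (3).} Let $w\in\mathfrak S_{\pi/4}$ with $\Im w>0$, choose $0<\epsilon<\arg w$, and put $g(z)=\int_0^ze^{-s}(s-w)^{-1}ds$ on $\overline{\mathfrak S_\epsilon}$. Then $f(\lambda)=g(\lambda^2)$ lies in $\tP_\epsilon$, and on $\R$ it differs from an even Schwartz function by a constant. Comparing \eqref{BK} with \eqref{zform} gives
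\[
 \int_0^\infty\frac{e^{-s}\xi_\rel(\sqrt s)}{s-w}\,ds=\frac1{2\pi\rmi}\int_{\Gamma_\epsilon}\frac{e^{-z}\Phi(z)}{z-w}\,dz .
\]
By (2) we may open the contour to $\Gamma_{\pi/4}$. This crosses the pole at $w$, and so
\[
 e^{-w}\Phi(w)=\frac1{2\pi\rmi}\int_{\Gamma_{\pi/4}}\frac{e^{-z}\Phi(z)}{z-w}\,dz-\int_0^\infty\frac{e^{-s}\xi_\rel(\sqrt s)}{s-w}\,ds .
\]
The first term on the right is holomorphic in $w\in\mathfrak S_{\pi/4}$. It is real for $w>0$, because $\Phi(\bar z)=\overline{\Phi(z)}$ by \eqref{sym}. The second is a Cauchy integral whose density is real and smooth on $(0,\infty)$. By the Sokhotski--Plemelj formula, $\Phi$ extends continuously to $(0,\infty)$ from above, with $\Im\Phi(\lambda^2+\rmi0)=-\pi\xi_\rel(\lambda)$. By \eqref{sym}, $\Xi$ also extends to the negative axis, with $\Xi(-\lambda)=\overline{\Xi(\lambda)}$. This proves (3).

\emph{Uniqueness.} Let $\Xi$ be any holomorphic function satisfying (2) and (4). In \eqref{zform} take $\epsilon=\pi/2$ and $g(z)=(w-z)^{-1}-w^{-1}$ with $w<0$. By (2) the contour can be closed in the left half plane, which gives $\Tr(D_f)=\Phi'(w)$. This determines $\Xi'$, and the decay in (2) then determines $\Xi$.
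\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
On $H^{1/2}(\partial\calO)$ this holds by the construction of $\Xi$. To pass to other Sobolev spaces, write $Q_\lambda\tQ_\lambda^{-1}-1=\sum_n\calT_\lambda e_n\otimes\tQ_\lambda^{-1}e_n$. Since $(\Delta_0-\lambda^2)v_{n,\lambda}=\gamma^\trans\tQ_\lambda^{-1}e_n$, Green's formula identifies $\tQ_\lambda^{-1}e_n$ with the jump of the normal derivative of $v_{n,\lambda}$. By Corollary \ref{poisson} and Lemma \ref{T} the series thus has a smooth kernel, so it is trace-class on every $H^s(\partial\calO)$. Its generalised eigenvectors for non-zero eigenvalues are smooth, so the determinant does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
On $\Omega\times\Omega$ the right hand side of \eqref{krein} has kernel
\[
 -\sum_{m,n}\langle Q_\lambda^{-1}e_m,e_n\rangle\,\calS_\lambda e_m(x)\,\calS_\lambda e_n(y),
\]
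and the coefficients are $O((1+\kappa^2)(\mu_m\mu_n)^{1/4})$ by Lemma \ref{coercive}. For $x$ in a neighbourhood of $\overline\Omega$, the distance from $x$ to any point of $\partial\calO$ is comparable to $r=1+|x|$. So \eqref{Gbound} and \eqref{decay} give, for some $c>0$ and all $\alpha$ and $p$,
\[
 |\partial^\alpha\calS_\lambda e_n(x)|\leq C\mu_n^{-p}W_\lambda(x),\qquad W_\lambda(x)=\ell(\kappa r)r^{2-d}e^{-c\kappa r}.
\]
Both the $L^2$-norm and the supremum of $W_\lambda$ are $O((1+\kappa^{-1})e^{-c\kappa/2})$. The proof of Theorem \ref{tc} therefore applies to this series and gives every claim but the last. For the last we use \eqref{growth} with $\eta=c$ and substitute $t=\kappa r$:
\[
 |k_f(x,x)|\leq C\int_0^\infty\kappa^{1+a}e^{c\kappa}(1+\kappa^2)W_\lambda(x)^2\,d\kappa\leq Cr^{2-2d-a}.\qedhere
\]
\end{proof}

\appendix
\section{Necessity of the two corrections}\label{app}

Nothing in this appendix is used above. The function $g(z)=z\cos(t\sqrt z)$ is entire, polynomially bounded on $[0,\infty)$, and $O(|z|e^{\eta|z|})$ for every $\eta>0$. It thus satisfies the hypotheses as printed in \cite{HSW}.

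\begin{proposition}
Let $N=2$, $x_1\in\calO_1$, $x_2\in\calO_2$ and $t=|x_2-x_1|$. For $f(\lambda)=\lambda^2\cos(t\lambda)$ the operator $D_f$ is unbounded.
\end{proposition}

\begin{proof}
The space $L^2(\calO_1)$ reduces $\Delta$ and $\Delta_1$, and $L^2(\calO_2)$ reduces $\Delta_2$. Hence $D_fu=f(\Delta_0^{1/2})u$ on $\calO_2$ whenever $u\in C_0^\infty(\calO_1)$. Let $\omega=(x_2-x_1)/t$. Choose $0\neq\psi\in C_0^\infty(\calO_1)$ with support of diameter less than $t$ and with $\supp\psi+t\omega\subset\calO_2$, and put $u_m=e^{\rmi m\omega\cdot x}\psi$. For fixed $\xi$ we have $|m\omega+\xi|=m+\omega\cdot\xi+o(1)$ as $m\to\infty$. Plancherel's theorem and dominated convergence give, in $L^2$,
\[
 m^{-2}f(\Delta_0^{1/2})u_m=\tfrac12e^{\rmi m\omega\cdot x}\bigl(e^{\rmi tm}\psi(x+t\omega)+e^{-\rmi tm}\psi(x-t\omega)\bigr)+o(1).
\]
The two terms have disjoint supports, and the second is supported in $\calO_2$. Hence $\|D_fu_m\|\geq(\frac12-o(1))m^2\|u_m\|$.
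\end{proof}

The next proposition gives the exact order of growth of $\Xi$ at zero in the plane. By the uniqueness argument above, it shows that for $d=2$ no function satisfies both (4) and the bounds printed in \cite{HSW}. The same rate occurs in the work of Field and Lawler \cite{FL} on planar Brownian loops that meet two given sets.

\begin{proposition}
Let $d=2$ and $L=\log(1/\kappa)$. For small $\kappa$ we have $\Xi(\rmi\kappa)\leq-\log L+C$. Conversely, $\Xi'(\lambda)=O((\kappa L)^{-1})$ and $\Xi(\lambda)=O(\log L)$ as $\lambda\to0$ in a sector.
\end{proposition}

\begin{proof}
Let $\lambda=\rmi\kappa$, and give $H^{-1/2}(\partial\calO)$ the equivalent inner product $\langle\tQ_\lambda\varphi,\bar\psi\rangle$. The operator $A=\tQ_\lambda^{-1}\calT_\lambda$ is self-adjoint and trace-class, and its trace is zero because its diagonal blocks vanish. Since $1+A=\tQ_\lambda^{-1}Q_\lambda$ is positive, the eigenvalues of $A$ satisfy $a_n>-1$. Thus $\Xi(\rmi\kappa)=\sum_n(\log(1+a_n)-a_n)$ is a sum of non-positive terms. Keeping only the smallest eigenvalue, we get for every $\varphi\neq0$
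\[
 \Xi(\rmi\kappa)\leq1+\log\frac{\langle Q_\lambda\varphi,\bar\varphi\rangle}{\langle\tQ_\lambda\varphi,\bar\varphi\rangle}.
\]
Let $\varphi$ equal $|\partial\calO_1|^{-1}$ on $\partial\calO_1$, $-|\partial\calO_2|^{-1}$ on $\partial\calO_2$, and $0$ elsewhere. On bounded sets $2\pi G_{\rmi\kappa}(x)=L-\log|x|+O(1)$. As $\int\varphi=0$, the numerator is $O(1)$, while the denominator is $L/\pi+O(1)$. This proves the first claim.

Now let $\lambda$ be small and in a sector, let $\|h\|_{1/2}=1$, and put $\varphi=Q_\lambda^{-1}h$. By Lemma \ref{coercive}, $\|\varphi\|_{-1/2}\leq C$, so $\hat\varphi(\xi)=\hat\varphi(0)+O(|\xi|)$ for $|\xi|\leq1$. The same holds for the constant function $\sigma=1$ on $\partial\calO$, and $\hat\sigma(0)>0$. Therefore
\[
 O(1)=\langle h,\sigma\rangle=\int\frac{\hat\varphi\,\overline{\hat\sigma}}{|\xi|^2-\lambda^2}\,d\xi=2\pi L\,\hat\varphi(0)\hat\sigma(0)+O(1),
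\]
and $\hat\varphi(\xi)=O(L^{-1}+|\xi|)$ for $|\xi|\leq1$. Inserting this into the last display in the proof of Lemma \ref{coercive} gives $\|\calB_\lambda h\|_{L^2}\leq C(\kappa L)^{-1}$, and likewise for $\tB_\lambda$. So $\beta(\kappa)$ may be replaced by $(\kappa L)^{-1}$ in Corollary \ref{poisson} and in \eqref{main}. Now \eqref{trR} gives the bound for $\Xi'$, and integration gives the bound for $\Xi$.
\end{proof}

\end{document}
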